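\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{A short proof of the Kawai--Loustau theorem\\ on complex projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\C\mathbf{P}^1}
\newcommand{\CPS}{\mathcal{CP}(S)}
\newcommand{\TS}{\mathcal{T}(S)}
\newcommand{\sF}{\sigma_{\mathcal F}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{intromain}{Theorem \ref{main}}
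\newtheorem*{introcompare}{Theorem \ref{compare}}
\newtheorem*{introchar}{Theorem \ref{charac}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

This article gives a short proof that Bers sections, and their generalizations coming from convex cocompact hyperbolic $3$-manifolds, identify Goldman's symplectic structure on the space of complex projective structures with the canonical one on the cotangent bundle of Teichm\"uller space. The theorem is due to S.~Kawai \cite{Kaw} for Bers sections and to B.~Loustau \cite{Lou} in general. The proof consists of one computation with $2\times 2$ matrices, the chain rule for the Schwarzian derivative, and Stokes' theorem. The results of McMullen and of Takhtajan--Teo on which Loustau's proof depends are obtained as corollaries.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A complex projective structure on a surface can be recorded by its holonomy, or by a complex structure together with a holomorphic quadratic differential. Each description puts a symplectic form on the deformation space. The first form is topological and the second is analytic. Since passing from one description to the other means solving a differential equation, it is not obvious that the two forms should be related.

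\begin{center}
\rule{120pt}{.5pt}
\end{center}

Let $S$ be a closed oriented surface of genus at least $2$, and let $p:\CPS\to\TS$ be the projection from its space of marked complex projective structures to its Teichm\"uller space. The holonomy map pulls Goldman's form back to a form $\omega_G$ on $\CPS$. On the other hand, a section $\sigma$ of $p$ identifies $\CPS$ with $T^*\TS$ through the Schwarzian derivative, and the canonical symplectic form becomes a form $\omega^\sigma$ on $\CPS$. We prove the main result of \cite{Lou} (Theorems 6.10, 6.14 and 6.15 there\footnote{Numbers refer to the arXiv version. Our normalizations are those of that paper.}):

\begin{intromain}
If $\sigma$ is a Bers section or a generalized Bers section, then $\omega^\sigma=-i\omega_G$. The same identity holds for the simultaneous uniformization section of a convex cocompact hyperbolic $3$-manifold.
\end{intromain}

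Several proofs have been given since Kawai's. Loustau continues the identity analytically from the Fuchsian locus. There he checks it with Goldman's theorem on the Weil--Petersson form \cite{Gol84}, together with a theorem of McMullen \cite{McM} for Bers sections and one of Takhtajan--Teo \cite{TT} in the general case. Takhtajan \cite{Tak} has a direct proof for Bers sections, which also allows cusps and cone points. He computes the differential of the holonomy map with a third order differential operator and Ahlfors' formula for harmonic Beltrami differentials, then evaluates the cup product of the resulting cocycles on a fundamental polygon. Bertola, Korotkin and Norton \cite{BKN} treat the Bergman projective connection using periods of quadratic differentials. Related results are in \cite{AGB} (Earle and Schottky sections) and \cite{EFW} (Chern--Simons line bundles).

The proof given here compares primitives of the two forms. Fix a coordinate $z=x+iy$ on the universal cover of $S$. A developing map $f$, in general not holomorphic in $z$, has a Beltrami coefficient $\mu_f$ and a Schwarzian derivative $T_f$ with respect to $\partial/\partial z$. When $f$ depends on parameters, we get a $1$-form on the parameter space,
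\[
\lambda_f=\int_S T_f\,d\mu_f\;dx\,dy~.
\]
There are three steps.
\begin{itemize}
\item[$\mathbf{(i)}$] If $f$ develops $Z$ and $g$ develops $\sigma(p(Z))$, then $\lambda_f-\lambda_g$ is the Liouville form defined by $\sigma$. This is the chain rule (Lemma \ref{liouville}).
\item[$\mathbf{(ii)}$] The Goldman form is $i\,d\lambda_f$. This is the matrix computation (Proposition \ref{primitive}).
\item[$\mathbf{(iii)}$] The Goldman forms of the boundary components of a $3$-manifold add up to zero. This is Stokes' theorem (Lemma \ref{stokes}).
\end{itemize}
The first two steps give a formula valid for all sections:

\begin{introcompare}
For every smooth section $\sigma$ of $p$,
\[
\omega^\sigma=-i\left(\omega_G-p^*\sigma^*\omega_G\right)~.
\]
\end{introcompare}

For a generalized Bers section, the third step shows that $\sigma^*\omega_G=0$, and the proof is over. It involves no Weil--Petersson geometry, reciprocity theorem, analytic continuation, harmonic Beltrami differential or fundamental polygon. It does not even use that $\omega_G$ is closed or non-degenerate.

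The ingredients have a history, and what is offered here is the way they are combined. Writing a flat connection in terms of a pair $(\mu,T)$, with $\mu$ and $T$ conjugate variables, is an idea from the physics literature on two-dimensional gravity and $W$-algebras, see \cite{Ver, BFK}. The chain rule in $\mathbf{(i)}$ is used in infinitesimal form in \cite{Tak}, which is the closest earlier proof. Step $\mathbf{(iii)}$ is the de Rham version of an argument of Kerckhoff, presented in \cite[Theorem 4.3]{Lou} but not used there to prove the main theorem. The isotropy of the fibers of $p$, which we also need and reprove, is discussed in \cite{Gol04}.

Step $\mathbf{(ii)}$ also gives a short proof of Goldman's theorem that the Fuchsian section $\sF$ pulls $\omega_G$ back to the Weil--Petersson form $\omega_{WP}$. We then recover Loustau's characterization of the sections for which the two structures agree:

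\begin{introchar}
Let $\sigma$ be a smooth section of $p$. Then
\[
\omega^\sigma=-i\omega_G~\Leftrightarrow~\sigma^*\omega_G=0~\Leftrightarrow~d(\sF-\sigma)=-i\omega_{WP}~.
\]
If $\sigma$ is holomorphic, then $\omega^\sigma=c\,\omega_G\Leftrightarrow d(\sF-\sigma)=c\,\omega_{WP}$ for every $c\in\C$.
\end{introchar}

The formulas of McMullen and Takhtajan--Teo follow, as does generalized quasi-Fuchsian reciprocity. The part of \cite{Lou} on Fenchel--Nielsen coordinates does not involve the cotangent structures, and we do not revisit it.

\begin{center}
\rule{120pt}{.5pt}
\end{center}

\emph{Structure of the paper:} Section \ref{background} fixes conventions and states the classical facts that we use. Section \ref{cotangent} contains step $\mathbf{(i)}$, and section \ref{goldman} contains steps $\mathbf{(ii)}$ and $\mathbf{(iii)}$. The main theorem is proved in section \ref{mainsec}, and the rest of section \ref{comparing} draws consequences.

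\section{Complex projective structures and developing maps}\label{background}

\subsection{The affine bundle of projective structures}

We refer to \cite{Dum, Hub} for this material. A tangent vector at $X\in\TS$ to a path of complex structures $X_t$ is represented by a Beltrami differential, namely the derivative of the Beltrami coefficient of $X_t$ relative to $X$. The cotangent space at $X$ is the space of holomorphic quadratic differentials. In holomorphic charts $w$ of $X$, the pairing is
\begin{equation}\label{pairing}
\Big\langle \phi\,dw^2,\ \nu\,\frac{d\bar w}{dw}\Big\rangle=\int_S\phi\,\nu\ \frac i2\,dw\wedge d\bar w~.
\end{equation}
Let $Z_1$ and $Z_2$ be projective structures with the same underlying complex structure. If $w$ is a chart of $Z_1$ and $h(w)$ is a chart of $Z_2$, their difference is the holomorphic quadratic differential
\[
Z_2-Z_1=\mathcal Sh(w)\,dw^2~,\qquad \mathcal Sh=\frac{h'''}{h'}-\frac32\Big(\frac{h''}{h'}\Big)^2~.
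\]
This makes $p:\CPS\to\TS$ an affine bundle modeled on $T^*\TS$.

For a disconnected surface, $\mathcal T$ and $\mathcal{CP}$ are products over the components, and integrals are sums over the components. We write proofs for connected $S$. They apply to the disconnected case by taking one developing map for each component and summing.

\subsection{Families of developing maps}\label{families}

Fix an auxiliary identification $S=\HH/\Gamma$, where $\Gamma$ is a Fuchsian group acting on the upper half-plane $\HH$ with coordinate $z=x+iy$. A projective structure on $S$ is given by a \emph{developing map}. This is an orientation preserving local diffeomorphism $f:\HH\to\CP$ such that $f\circ\gamma=\rho(\gamma)\circ f$ for all $\gamma\in\Gamma$, where $\rho:\Gamma\to\PSL_2(\C)$ is the \emph{holonomy}. Since $|f_z|>|f_{\bar z}|$, we can set
\[
\mu_f=\frac{f_{\bar z}}{f_z}~,\qquad T_f=\frac{f_{zzz}}{f_z}-\frac32\Big(\frac{f_{zz}}{f_z}\Big)^2~.
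\]
If $h$ is holomorphic and locally injective, then
\begin{equation}\label{chain}
\mu_{h\circ f}=\mu_f~,\qquad T_{h\circ f}=T_f+(\mathcal Sh\circ f)\,f_z^2~.
\end{equation}
The usual proof of the Schwarzian chain rule applies, because $(k\circ f)_z=(k'\circ f)f_z$ for every holomorphic $k$. In particular $\mu_f$ and $T_f$ are unchanged when $f$ is postcomposed with a M\"obius map, so they are smooth across the poles of $f$. Likewise $\mu_{f\circ\gamma}=(\mu_f\circ\gamma)\,\overline{\gamma'}/\gamma'$ and $T_{f\circ\gamma}=(T_f\circ\gamma)\,\gamma'^2$ for $\gamma\in\Gamma$. Hence $\mu_f\,d\bar z/dz$ and $T_f\,dz^2$ are tensors on $S$.

A \emph{family} over a ball $B\subset\R^n$ is a smooth map $f:B\times\HH\to\CP$ such that each $f_b=f(b,\cdot)$ is a developing map. It defines a smooth map $Z_f:B\to\CPS$. We use two standard properties of the smooth structure of $\CPS$.
\begin{itemize}
\item[(a)] Every smooth map to $\CPS$ is locally of the form $Z_f$.
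\item[(b)] If $f$ is a family and $Z':B\to\CPS$ is smooth with $p\circ Z'=p\circ Z_f$, then $Z'=Z_g$ for a family $g$ with $\mu_g=\mu_f$.
\end{itemize}
Property (a) comes from the universal family of projective structures \cite{Hub}. For (b), one solves the Schwarzian equation with right-hand side $Z'-Z_f$. It reduces to a linear ordinary differential equation, whose solutions depend smoothly on parameters.

Write $\partial_k=\partial/\partial b_k$ for the coordinate vector fields of $B$. To a family $f$ we attach the complex-valued $1$-form $\lambda_f$ on $B$ given by
\begin{equation}\label{lambda}
\lambda_f(\partial_k)=\int_S T_f\,\partial_k\mu_f\;dx\wedge dy~.
\end{equation}
The integrand is $\Gamma$-invariant by the transformation rules above.

\subsection{Generalized Bers sections}\label{bers}

Let $\hat M$ be a compact oriented $3$-manifold whose interior carries a convex cocompact hyperbolic structure. Assume that its boundary components $S_1,\dots,S_N$ have genus at least $2$, and give them the boundary orientation. Quasiconformal deformation theory (\cite{AhB}, see also \cite[Chapter 7]{CM}) assigns to each $X\in\mathcal T(\partial\hat M)$ a convex cocompact structure with conformal boundary $X$. Its ideal boundary carries a projective structure $\beta(X)$. This defines the \emph{simultaneous uniformization section}
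\[
\beta=(\beta_1,\dots,\beta_N):\mathcal T(\partial\hat M)\to\mathcal{CP}(S_1)\times\dots\times\mathcal{CP}(S_N)~.
\]
It is holomorphic, and the construction has the following property, which is all we need.
\begin{itemize}
\item[(c)] Locally in $X$, there is a smooth family of representations $\rho_X:\pi_1(\hat M)\to\PSL_2(\C)$ whose restriction to $\pi_1(S_k)$ is, up to conjugation, the holonomy of $\beta_k(X)$ for each $k$.
\end{itemize}

Choose an index $j$ and fix $X_k\in\mathcal T(S_k)$ for all $k\neq j$. As a function of the remaining variable, $\beta_j$ is a section $\mathcal T(S_j)\to\mathcal{CP}(S_j)$, called a \emph{generalized Bers section}. The case $\hat M=S\times[0,1]$ gives the \emph{Bers sections}. We do not assume that $\partial\hat M$ is incompressible, so Schottky sections are included.

\section{The Liouville form of a section}\label{cotangent}

A smooth section $\sigma$ of $p$ gives the identification $Z\mapsto Z-\sigma(p(Z))$ of $\CPS$ with $T^*\TS$. The tautological $1$-form of the cotangent bundle pulls back to the \emph{Liouville form} $\xi^\sigma$, and the canonical symplectic form pulls back to its differential:
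\begin{equation}\label{xi}
\xi^\sigma(u)=\big\langle Z-\sigma(p(Z)),\,p_*u\big\rangle\quad\text{for }u\in T_Z\CPS~,\qquad \omega^\sigma=d\xi^\sigma~.
\end{equation}

\begin{lemma}\label{liouville}
Let $f$ and $g$ be families over $B$ with $\mu_f=\mu_g$, and let $X=p\circ Z_f=p\circ Z_g$. Then
\[
(\lambda_f-\lambda_g)(\partial_k)=\langle Z_f-Z_g,\,\partial_kX\rangle~.
\]
\end{lemma}

\begin{proof}
Fix $b\in B$, write a dot for $\partial_k$ at $b$, and let $\mu=\mu_f=\mu_g$. Away from the poles of $f_b$ and $g_b$, use $w=g_b$ as a local chart and write $f_b=h(w)$ with $h$ holomorphic. Then $Z_f-Z_g=\mathcal Sh\,dw^2$, and $\partial_kX$ is represented by $\nu=\partial\dot g/\partial\bar w$. Computing one $2$-form in the two coordinates $w$ and $z$ gives
\[
\nu\,dw\wedge d\bar w=dw\wedge d\dot g=(g_z\dot g_{\bar z}-g_{\bar z}\dot g_z)\,dz\wedge d\bar z=g_z^2\,\dot\mu\,dz\wedge d\bar z~.
\]
Multiply by $\frac i2\,\mathcal Sh(w)$. The left side becomes the integrand of \eqref{pairing}. By \eqref{chain}, the right side becomes $(T_f-T_g)\,\dot\mu\,dx\wedge dy$.
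\end{proof}

\section{Goldman's form and its local primitive}\label{goldman}

\subsection{The de Rham description}

Let $V$ be a manifold with universal cover $\tilde V$, and let $\rho_b:\pi_1(V)\to\PSL_2(\C)$ be a smooth family of representations. At a given $b$, the vector $\partial_k$ defines the cocycle $\gamma\mapsto\partial_k\rho(\gamma)\,\rho(\gamma)^{-1}$. Call \emph{potential} for $\partial_k$ a smooth map $s_k:\tilde V\to\mathfrak{sl}_2(\C)$ such that
\begin{equation}\label{potential}
s_k\circ\gamma=\Ad_{\rho(\gamma)}s_k+\partial_k\rho(\gamma)\,\rho(\gamma)^{-1}\qquad\text{for all }\gamma\in\pi_1(V)~.
\end{equation}
Potentials are the sections of an affine bundle over $V$, so they exist by a partition of unity. The differential $ds_k$ is a closed $1$-form on $V$ with values in the flat adjoint bundle, and it represents the cocycle in de Rham cohomology. In particular $\tr(ds_k\wedge ds_l)$ is a closed $2$-form on $V$.

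For $V=S$, \emph{Goldman's form} \cite{Gol84} is the cup product paired by the trace:
\begin{equation}\label{defG}
\omega_G(\partial_k,\partial_l)=\int_S\tr(ds_k\wedge ds_l)~.
\end{equation}
It depends only on the two cohomology classes. Taking $\rho$ to be the holonomy defines $\omega_G$ on $\CPS$. It has type $(2,0)$, since \eqref{defG} is complex bilinear and the holonomy map is holomorphic.

\subsection{A local primitive}

\begin{propo}\label{primitive}
For every family $f$, we have $Z_f^*\,\omega_G=i\,d\lambda_f$.
\end{propo}

\begin{proof}
Write $\mu=\mu_f$ and $T=T_f$. Lift $f$ to a column vector $\psi:B\times\HH\to\C^2\setminus\{0\}$ with $\det(\psi_z,\psi)=1$. Rescaling a local lift by a function multiplies this determinant by the square of the function, and the determinant does not vanish because $f_z\ne0$. So $\psi$ exists and is unique up to sign. Away from the poles, $\psi=f_z^{-1/2}\binom f1$, which gives
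\[
\psi_{zz}=-\tfrac12\,T\,\psi~,\qquad \det(\psi_{\bar z},\psi)=\mu~.
\]
Let $F=(\psi_z,\psi)\in\SL_2(\C)$ and $A=F^{-1}dF$, where $d$ is taken on $\HH$ with $b$ fixed. The two equations above say that
\begin{equation}\label{A}
A=\begin{pmatrix}0&1\\-T/2&0\end{pmatrix}dz+\begin{pmatrix}*&\mu\\ *&*\end{pmatrix}d\bar z~.
\end{equation}

Let $\gamma\in\Gamma$. Uniqueness of the lift gives $\psi\circ\gamma=\pm(\gamma')^{1/2}\rho(\gamma)\psi$. Differentiating in $z$, we get $F\circ\gamma=\pm\rho(\gamma)FJ_\gamma$, where the matrix $J_\gamma(z)$ does not depend on $b$. It follows that $s_k=(\partial_kF)F^{-1}$ satisfies \eqref{potential}. Moreover
\[
ds_k=(\partial_kdF)F^{-1}-(\partial_kF)F^{-1}(dF)F^{-1}=F(\partial_kA)F^{-1}~.
\]
By \eqref{A}, the $dz$ part of $\partial_kA$ has a single nonzero entry, so the starred entries do not contribute to the trace:
\[
\tr(ds_k\wedge ds_l)=\tr(\partial_kA\wedge\partial_lA)=-\tfrac12\,(\partial_kT\,\partial_l\mu-\partial_lT\,\partial_k\mu)\,dz\wedge d\bar z~.
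\]
Since $dz\wedge d\bar z=-2i\,dx\wedge dy$, we conclude that
\begin{equation}\label{darboux}
(Z_f^*\omega_G)(\partial_k,\partial_l)=i\int_S(\partial_kT\,\partial_l\mu-\partial_lT\,\partial_k\mu)\,dx\wedge dy=i\,d\lambda_f(\partial_k,\partial_l)~.\qedhere
\end{equation}
\end{proof}

\begin{coro}\label{fibers}
The form $\omega_G$ vanishes on each fiber of $p$.
\end{coro}

\begin{proof}
Apply (b) to a constant family. It shows that a smooth map from a ball into a fiber is of the form $Z_g$ with $\mu_g$ independent of $b$. Then $\lambda_g=0$.
\end{proof}

\subsection{The boundary of a 3-manifold}

\begin{lemma}[Kerckhoff]\label{stokes}
With the notation of section \ref{bers}, $\beta^*\omega_G=\sum_{k=1}^N\beta_k^*\,\omega_G=0$.
\end{lemma}

\begin{proof}
Given two tangent vectors to $\mathcal T(\partial\hat M)$ at a point, choose potentials $s_1,s_2$ on the universal cover of $\hat M$ for the family of representations in (c). They restrict to potentials for each boundary component. So the value of $\beta^*\omega_G$ on the two vectors is
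\[
\int_{\partial\hat M}\tr(ds_1\wedge ds_2)=\int_{\hat M}d\tr(ds_1\wedge ds_2)=0~.\qedhere
\]
\end{proof}

\section{Comparing the two structures}\label{comparing}

\subsection{The main theorem}\label{mainsec}

\begin{theorem}\label{compare}
For every smooth section $\sigma$ of $p$,
\begin{equation}\label{master}
\omega^\sigma=-i\left(\omega_G-p^*\sigma^*\omega_G\right)~.
\end{equation}
\end{theorem}

\begin{proof}
Let $B$ be a small coordinate ball in $\CPS$. By (a) and (b), there are families $f$ and $g$ over $B$ with $Z_f=\mathrm{id}$, $Z_g=\sigma\circ p$ and $\mu_f=\mu_g$. Lemma \ref{liouville} says that $\xi^\sigma=\lambda_f-\lambda_g$. By Proposition \ref{primitive},
\[
\omega^\sigma=d\lambda_f-d\lambda_g=-i\,\omega_G+i\,(\sigma\circ p)^*\omega_G~.\qedhere
\]
\end{proof}

\begin{theorem}[Kawai, Loustau]\label{main}
If $\sigma$ is a Bers section or a generalized Bers section, then $\omega^\sigma=-i\omega_G$. The same identity holds for the simultaneous uniformization section of a convex cocompact hyperbolic $3$-manifold.
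\end{theorem}

\begin{proof}
By Theorem \ref{compare}, it suffices to show that the section pulls $\omega_G$ back to zero. For the simultaneous uniformization section $\beta$, this is Lemma \ref{stokes}. Now restrict the identity $\sum_k\beta_k^*\omega_G=0$ to the slice on which $X_k$ is fixed for all $k\ne j$. For $k\neq j$, the map $\beta_k$ sends this slice into the fiber over $X_k$, so its term vanishes by Corollary \ref{fibers}. The remaining term is $\sigma^*\omega_G$, which is therefore zero.
\end{proof}

\subsection{The Fuchsian section}

The Fuchsian section $\sF$ sends a Riemann surface to the projective structure of its uniformization. If $X=\HH/\Gamma$, every tangent vector at $X$ has a unique representative $\nu=y^2\bar\phi$, with $\phi\,dz^2$ a holomorphic quadratic differential. The Weil--Petersson product and its K\"ahler form are
\[
\langle\nu_1,\nu_2\rangle_{WP}=\int_S\nu_1\bar\nu_2\,y^{-2}\,dx\wedge dy~,\qquad\omega_{WP}=-\im\langle\cdot,\cdot\rangle_{WP}~.
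\]
We derive the next result from \eqref{darboux}, so that all constants can be checked here. The calculation is a variant of one by Ahlfors \cite{Ahl}.

\begin{propo}[Goldman \cite{Gol84}]\label{wp}
We have $\sF^*\,\omega_G=\omega_{WP}$.
\end{propo}

\begin{proof}
Choose $\Gamma$ to uniformize the given point of $\TS$, and let $\nu_k=y^2\bar\phi_k$ for $k=1,2$. Let $f_b$ be the normalized quasiconformal self-map of $\HH$ with Beltrami coefficient $b_1\nu_1+b_2\nu_2$ \cite{AhB}. This is a family of Fuchsian developing maps with $f_0=\mathrm{id}$. At $b=0$, put $v=\partial_1f$, so that $v_{\bar z}=\nu_1$ and $\partial_1T=v_{zzz}$. With $r=z-\bar z=2iy$, consider the $\Gamma$-invariant function
\[
h=\partial_1\log\frac{y^2|f_z|^2}{(\im f)^2}=v_z+\overline{v_z}-\frac{2(v-\bar v)}r~.
\]
Conjugating $v_{\bar z}=\nu_1$ gives $\partial_z\bar v=-r^2\phi_1/4$, and hence $\partial_z\overline{v_z}=r\phi_1/2$. Therefore
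\[
(rh)_z=rv_{zz}-v_z+\overline{v_z}~,\qquad (rh)_{zz}=r\left(v_{zzz}+\tfrac12\phi_1\right)~.
\]
Since $r(rh)_{zz}=(r^2h_z)_z$ and $\bar\phi_2$ is antiholomorphic, this yields
\[
\left(\partial_1T+\tfrac12\phi_1\right)\nu_2=(h_z\nu_2)_z~.
\]
The $1$-form $h_z\nu_2\,d\bar z$ is defined on $S$, so the right side integrates to zero. Thus
\[
\int_S\partial_1T\,\nu_2\,dx\wedge dy=-\tfrac12\langle\nu_2,\nu_1\rangle_{WP}~,
\]
and the same holds with the indices exchanged. Formula \eqref{darboux} now gives
\[
(\sF^*\omega_G)(\nu_1,\nu_2)=\tfrac i2\big(\langle\nu_1,\nu_2\rangle_{WP}-\langle\nu_2,\nu_1\rangle_{WP}\big)=\omega_{WP}(\nu_1,\nu_2)~.\qedhere
\]
\end{proof}

Taking $\sigma=\sF$ in \eqref{master} gives $\omega^{\sF}=-i(\omega_G-p^*\omega_{WP})$, which is \cite[Corollary 6.13]{Lou}. We record two more consequences of \eqref{master}. First, $\sF^*\,\xi^\sigma=\sF-\sigma$ by \eqref{xi}, so pulling \eqref{master} back by $\sF$ gives
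\begin{equation}\label{difference}
d(\sF-\sigma)=-i\left(\omega_{WP}-\sigma^*\omega_G\right)~.
\end{equation}
Second, let $u$ and $v$ be tangent vectors at a point of $\CPS$ with $p_*u=0$, and view $u$ as a quadratic differential. As in any cotangent bundle, $\omega^\sigma(u,v)=\langle u,p_*v\rangle$. The last term of \eqref{master} vanishes on $(u,v)$, so
\begin{equation}\label{vertical}
\omega_G(u,v)=i\,\langle u,p_*v\rangle~.
\end{equation}

\begin{theorem}\label{charac}
Let $\sigma$ be a smooth section of $p$. Then
\[
\omega^\sigma=-i\omega_G~\Leftrightarrow~\sigma^*\omega_G=0~\Leftrightarrow~d(\sF-\sigma)=-i\omega_{WP}~.
\]
If $\sigma$ is holomorphic, then $\omega^\sigma=c\,\omega_G\Leftrightarrow d(\sF-\sigma)=c\,\omega_{WP}$ for every $c\in\C$.
\end{theorem}

\begin{proof}
The first line follows from \eqref{master} and \eqref{difference}, since $p^*$ is injective on forms. It remains to treat holomorphic $\sigma$ and $c\ne-i$, and then both equalities are false. Indeed, $\omega^\sigma=c\,\omega_G$ forces $c=-i$ by \eqref{vertical}. By \eqref{difference}, the other equality reads $i\,\sigma^*\omega_G=(c+i)\,\omega_{WP}$. This would equate a $(2,0)$-form with a nonzero $(1,1)$-form.
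\end{proof}

\begin{remark}
The last assertion is \cite[Theorem 6.8]{Lou}. Holomorphicity is mentioned just before that theorem but not in its statement. It cannot be dropped for general $c$, as the example $\sigma=\sF$, $c=0$ shows.
\end{remark}

Theorems \ref{main} and \ref{charac} together give the results that serve as inputs in \cite{Lou}, along with their extension to generalized Bers sections.

\begin{coro}[McMullen, Takhtajan--Teo, Loustau]
If $\sigma$ is a Bers section, a generalized Bers section or a simultaneous uniformization section, then $d(\sF-\sigma)=-i\omega_{WP}$.
\end{coro}

\subsection{Reciprocity}

Finally, generalized quasi-Fuchsian reciprocity follows from Lemma \ref{stokes} and \eqref{vertical}, by the same deduction as in \cite[Theorem 6.18]{Lou}.

\begin{coro}
Let $X\in\mathcal T(\partial\hat M)$ and $j\ne k$. For all $\mu\in T_{X_j}\mathcal T(S_j)$ and $\nu\in T_{X_k}\mathcal T(S_k)$,
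\[
\langle D_X\beta_k(\mu),\nu\rangle=\langle D_X\beta_j(\nu),\mu\rangle~.
\]
\end{coro}

\begin{proof}
The vector $D_X\beta_l(\mu)$ is vertical unless $l=j$, in which case it projects to $\mu$. The same holds for $\nu$ and $k$. Evaluate $\sum_l\beta_l^*\omega_G=0$ on $(\mu,\nu)$ using \eqref{vertical}. Only the terms $l=k$ and $l=j$ survive, and they equal $i\langle D_X\beta_k(\mu),\nu\rangle$ and $-i\langle D_X\beta_j(\nu),\mu\rangle$.
\end{proof}

\end{document}
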